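\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\tham}{\tau_{\mathrm{Ham}}}

\title{Hamiltonicity of the trace of a random walk on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the edges traversed by a simple random walk on the hypercube $\cQ^n$ first contain a Hamilton cycle.
With high probability, this happens at the very step at which they form a graph of minimum degree $2$.
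More generally, for fixed $k$, reaching minimum degree $2k$ produces $k$ edge-disjoint Hamilton cycles.
For the complete graph, Frieze, Krivelevich, Michaeli and Peled showed that a Hamilton cycle appears exactly one step after the cover time, with high probability.
For the hypercube, we show that the probability of this event tends to $1/(1+\log 2)$, and we find the limiting distribution of the delay.
The proofs use local times, the BEST theorem, and a result on Hamilton cycles in randomly perturbed subgraphs of the hypercube.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{hypercube} $\cQ^n$ has vertex set $\{0,1\}^n$, and its edges are the pairs at Hamming distance $1$.
We write $N:=2^n$ for its order.
A simple random walk on $\cQ^n$ flips one uniformly chosen coordinate in each step.
This is one of the classical examples of a Markov chain, and the set of vertices which it visits is well understood.
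In particular, its \emph{cover time} $\tcov$, the number of steps needed to visit every vertex, is asymptotically almost surely (a.a.s.) $(1+o(1))N\log N$; see Aldous~\cite{Ald} and Matthews~\cite{Mat}.
Here we are concerned with the graph formed by the edges which the walk traverses.

\subsection{Hitting times for Hamilton cycles}

Suppose that the edges of a host graph are revealed in a uniformly random order.
If the host graph is complete, then a.a.s.\ the first Hamilton cycle appears together with the edge which raises the minimum degree to $2$.
This was proved by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and by Bollob\'as~\cite{Bol}, and extended to several edge-disjoint Hamilton cycles by Bollob\'as and Frieze~\cite{BF}.
The corresponding results for the hypercube are due to Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO}.
Those for spectral expanders were obtained recently by Chen, Chen, Im and Wang~\cite{CCIW}.

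\subsection{Traces of random walks}

A random walk also reveals the edges of its host graph in a random order, but consecutive edges are now strongly dependent.
The \emph{trace} $\Gamma_m$ is the spanning subgraph consisting of the edges traversed in the first $m$ steps.
Let $\tham$ be the least $m$ for which $\Gamma_m$ is Hamiltonian.
The last vertex to be reached must also be left, so $\tham\geq\tcov+1$.

Frieze, Krivelevich, Michaeli and Peled~\cite{FKMP} proved that a.a.s.\ $\tham=\tcov+1$ for the complete graph.
They also showed that $(1+\eps)v\log v$ steps suffice on a sufficiently dense binomial random graph with $v$ vertices, and they proposed the study of other host graphs.
Chen and Wang~\cite{CW} obtained the bound $(1+\eps)v\log v$ for $(v,d,\lambda)$-graphs with $d/\lambda$ sufficiently large, and raised the corresponding hitting time problem.

These results rest on vertex expansion of the trace.
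They say nothing about the hypercube, which is bipartite and in which a set of half the vertices may have only $O(N/\sqrt n)$ external neighbours.
To our knowledge, even the leading term of $\tham$ was not known for $\cQ^n$.

\subsection{The trace on the hypercube}

Our first result solves the hitting time problem for the hypercube.
A \emph{$k$-packing} in a graph is a collection of $\lfloor k/2\rfloor$ Hamilton cycles, together with one perfect matching if $k$ is odd, no two of which share an edge.
Let $\tau_k$ be the least $m$ such that $\Gamma_m$ has minimum degree at least $k$.
No earlier trace can contain a $k$-packing.

\begin{theorem}\label{thm:hit}
For every fixed $k\geq2$, the trace $\Gamma_{\tau_k}$ of a simple random walk on $\cQ^n$ a.a.s.\ contains a $k$-packing.
In particular, a.a.s.\ $\tham=\tau_2$.
\end{theorem}

Our argument does not cover $k=1$, where we expect the same answer.

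\begin{conjecture}
The trace of a simple random walk on $\cQ^n$ a.a.s.\ contains a perfect matching at the cover time.
\end{conjecture}

\subsection{Hamiltonicity and the cover time}

One might now expect that a.a.s.\ $\tham=\tcov+1$, as for the complete graph.
This turns out to be false.
With probability about $0.41$, the walk needs of order $N$ further steps.

\begin{theorem}\label{thm:cover}
For a simple random walk on $\cQ^n$ and every fixed $t>0$, as $n\to\infty$ we have
\[
\PP[\tham=\tcov+1]\to\frac{1}{1+\log2}
\qquad\text{and}\qquad
\PP[\tham>\tcov+tN]\to\frac{\log2}{e^t+\log2}.
\]
\end{theorem}

\subsection{Completing a shorter trace}

Theorem~\ref{thm:hit} will follow from a stronger statement.
Well before the cover time, low degrees are already the only obstruction, and it does not matter how they are repaired.

\begin{theorem}\label{thm:complete}
For every $k\geq2$ there is $\eps>0$ such that, with $m:=\lfloor(1-\eps)N\log N\rfloor$, the following holds a.a.s.
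For every spanning subgraph $J\subseteq\cQ^n$ of minimum degree at least $k$, the graph $\Gamma_m\cup J$ contains a $k$-packing.
\end{theorem}

\subsection{Percolation inside the trace}

To overcome the dependence between edges, we pass to continuous time.
The \emph{continuous-time walk} on a graph jumps along each edge at its current position at rate $1$.
Its \emph{local time} $L_x$ at a vertex $x$ is the total time spent at $x$.

\begin{lemma}\label{lem:perc}
Run the continuous-time walk on a finite graph from a fixed vertex for a fixed time $T$, and let $\Gamma$ be its trace.
There is a $\sigma$-algebra $\cF$ which determines all local times and has the following property.
Conditionally on $\cF$, the edges belong to $\Gamma$ independently, and each edge $xy$ does so with probability at least $L_xL_y/(1+L_xL_y)$.
\end{lemma}

We obtain this from the joint law of the local times, the edge crossings and the last exits of the walk.
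That law is known, see Huang, Kious, Sidoravicius and Tarr\`es~\cite{HKST}; we include its short derivation.
Related links between random currents, loop soups and percolation appear in the work of Lupu and Werner~\cite{LW}.

\subsection{Organisation of the paper}

Section~\ref{sec:outline} sketches the proofs and Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:tools} contains our estimates for the walk.
In Section~\ref{sec:aux} we state the result of~\cite{CEGKO} which supplies the Hamilton cycles.
Lemma~\ref{lem:perc} is proved in Section~\ref{sec:perc} and Theorem~\ref{thm:complete} in Section~\ref{sec:complete}.
Theorems~\ref{thm:hit} and~\ref{thm:cover} follow in Section~\ref{sec:hit}.

\section{Outline of the main proofs}\label{sec:outline}

\subsection{Finding the Hamilton cycles}

Let $H\subseteq\cQ^n$ have linear degrees outside a small, scattered set $U$, and let $H$ be rich enough near $U$.
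By a theorem from~\cite{CEGKO}, if we add to $H$ an \emph{independent} binomial random subgraph $G$ of small constant density, then any two prescribed edges at each vertex of $U$ can be completed to a Hamilton cycle.
We therefore want to find such $H$ and $G$ in the trace.

The natural attempt is to take $H$ from most of the walk and $G$ from a short final part.
This fails, because the final part misses many pairs of adjacent vertices which $G$ would join.
Instead, we condition on the $\sigma$-algebra of Lemma~\ref{lem:perc}.
This identifies the vertices of small local time, which we place in $U$.
Every edge avoiding these vertices is then present independently with probability bounded away from $0$, so we can split off $G$ on these edges.
The edges of $G$ at $U$ may lie outside the trace, but the cycles do not use them.

\subsection{The last vertices of low degree}

Near the cover time, the number of visits to a given vertex is roughly Poisson with mean $n\log2$.
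So there are about $n\log2$ times as many vertices visited once as vertices not visited at all.
In a single visit, the walk leaves along the edge by which it arrived with probability $1/n$.
The vertices of degrees $1$ and $0$ should therefore occur in the ratio $\log2:1$.
We prove this and show that the walk then reaches these vertices in an asymptotically uniform order.
We have $\tau_2=\tcov+1$ when the last of them has degree $0$.

\section{Notation}\label{sec:notation}

Logarithms are natural and asymptotics refer to $n\to\infty$.
We write $a\ll b$ if $a$ is a positive constant which is sufficiently small in terms of $b$.

A \emph{direction} is an element of $\{1,\dots,n\}$, and the direction of an edge is the coordinate in which its ends differ.
For a vertex $x$ and a set $D$ of directions, $C(x,D)$ is the subcube on the vertices which agree with $x$ outside $D$.
All distances are measured in $\cQ^n$, and $d_H(x)$ is the degree of $x$ in $H$.
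The random graph $\cQ^n_\eta$ contains each edge of $\cQ^n$ independently with probability $\eta$.

From now on, \emph{the walk} is the continuous-time walk on $\cQ^n$ from a fixed vertex.
Its jumps occur at the times of a Poisson process of rate $n$, and they are the steps of a simple random walk.
A walk is \emph{stationary} if its starting vertex is uniform.

\section{Probabilistic tools}\label{sec:tools}

If $X$ is a sum of independent Bernoulli variables with mean $\mu$, then the usual exponential moment bounds give
\begin{equation}\label{eq:chernoff}
\PP[X\leq\mu/2]\leq e^{-\mu/8}
\qquad\text{and}\qquad
\PP[X\leq a]\leq z^{-a}e^{-(1-z)\mu}\quad(0<z\leq1).
\end{equation}
The coordinates of the walk flip independently at rate $1$.
Hence, its transition probability in time $t$ between two vertices at distance $d$ is
\begin{equation}\label{eq:kernel}
p_t(d)=2^{-n}(1+e^{-2t})^{n-d}(1-e^{-2t})^d=(e^{-t}\cosh t)^n(\tanh t)^d.
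\end{equation}

\subsection{Blocks}

Let $h:=N/n^5$.
We cut the time axis into consecutive intervals of lengths $n,h,n,h,\dots$.
The segments of the walk on the short intervals are called \emph{gaps}, and those on the long intervals are called \emph{blocks}.
Thus the $i$-th gap precedes the $i$-th block.

\begin{lemma}\label{lem:indep}
Consider the segments of the walk on at most $n^6$ fixed time intervals, any two of which are at least $n$ apart.
The probability of any event determined by these segments changes by a factor $1+o(1)$, uniformly, if we make the segments independent and make each of those starting at time $n$ or later stationary.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, for $t\geq n$ we have $p_t(d)=(1+O(ne^{-2n}))/N$ for all $d$.
Apply the Markov property at the end of each segment, and note that $n^7e^{-2n}\to0$.
\end{proof}

Suppose that a block visits $x$.
We call it \emph{regular at $x$} if its first visit to $x$ begins and ends with jumps inside the block, and these jumps use different edges.

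\begin{lemma}\label{lem:block}
The following hold for a stationary block and distinct vertices $x,y$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item The probability $p$ that it visits $x$ satisfies $p=(1+o(1))n^{-4}$.
\item It visits both $x$ and $y$ with probability $O(p\,n^{-\min\{\dist(x,y),4\}})$.
\item It visits $x$ and is not regular at $x$ with probability at most $(1+o(1))p/n$.
\item The probability $q$ that it visits $x$ and uses at most one edge at $x$ satisfies $q=(1+o(1))p/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_d:=n\int_0^{h+1}p_t(d)\,dt$.
For $t\leq1$ we have $e^{-t}\cosh t\leq e^{-t+t^2/2}\leq e^{-t/2}$ and $\tanh t\leq t$.
Moreover, $p_t(d)\leq e^{-n/2}$ for $t\geq1$ and $p_t(d)\leq2/N$ for $t\geq n$, so the range $t\geq1$ contributes $O(n^{-4})$ to $g_d$.
Substituting $u=nt$ in the remaining range, we obtain
\[
g_0\leq1+o(1)\qquad\text{and}\qquad g_d=O(n^{-\min\{d,4\}})\quad(d\geq1).
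\]

Condition on a walk visiting $x$ by time $h$.
By the strong Markov property, its expected local time at $x$ is at most $g_0/n$ at time $h$, and at least $(1-e^{-n})/n$ at time $h+1$.
For a stationary walk this gives $h/N\leq pg_0/n$ and $p(1-e^{-n})/n\leq(h+1)/N$, which proves (i).
For a walk started at distance $d\geq1$ from $x$, it gives
\begin{equation}\label{eq:hit}
\PP[x\text{ is visited by time }h]\leq\frac{g_d}{1-e^{-n}}=O(n^{-\min\{d,4\}}).
\end{equation}
Applying this at the first visit to $\{x,y\}$ proves (ii).

The block starts or ends at $x$ with probability at most $2/N=o(p/n)$.
After first entering $x$, the walk leaves along the same edge with probability $1/n$.
This proves (iii) and the upper bound in (iv).
Having left in this way, it avoids $x$ for a further time $h$ with probability $1-o(1)$, by \eqref{eq:hit}.
This proves the lower bound in (iv).
\end{proof}

\subsection{Vertices with few visits}

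In the next two lemmas, $\lambda\in(0,1)$ is fixed and the walk runs until time $T:=\lambda N$.
Let $\Gamma$ be its trace and let $V_x$ be the number of its jumps out of $x$.

\begin{lemma}\label{lem:visits}
Let $\alpha\in(0,1)$ be fixed.
Uniformly over sets $S$ of one or two vertices,
\[
\PP\Big[\sum_{x\in S}V_x\leq\alpha n\Big]\leq\exp\big(-(|S|\lambda(1-\alpha)-\alpha\log(1/\alpha)-o(1))n\big).
\]
\end{lemma}

\begin{proof}
Let $M:=\lfloor T/(h+n)\rfloor-1$, and let $K$ count those of the first $M$ blocks which visit $S$.
With probability at least $1-n^6e^{-n^2}$, each of the first $M+1$ gaps contains a jump.
In this case $\sum_{x\in S}V_x\geq K$.
For independent stationary blocks, $K$ is binomial with mean $(|S|\lambda+o(1))n$, by Lemma~\ref{lem:block}(i) and (ii).
Now use Lemma~\ref{lem:indep} and \eqref{eq:chernoff} with $z=\alpha$.
\end{proof}

\begin{lemma}\label{lem:stacks}
Let $\delta\ll\beta<1$.
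For every vertex $x$, the probability that $V_x>\beta n$ and that $L_x<\delta$ or $d_\Gamma(x)<\delta n$ is at most $2\cdot4^{-n}$.
\end{lemma}

\begin{proof}
Continue the walk forever and consider its first $j:=\lceil\beta n\rceil$ visits to $x$.
If $V_x>\beta n$, all of these end by time $T$.
Their durations are independent exponential variables of rate $n$.
So their sum is less than $\delta$ with probability at most $(\delta n)^j/j!\leq(e\delta/\beta)^j\leq4^{-n}$.
Their exit directions are independent and uniform.
So fewer than $\delta n$ different directions occur with probability at most $2^n\delta^j\leq4^{-n}$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Robust subgraphs}

Let $H\subseteq\cQ^n$ be spanning and let $U$ be a set of at most $2^{\eps_2n}$ vertices.
Following~\cite[Definition~9.3]{CEGKO}, $H$ is \emph{$(s,\ell,\eps_1,\eps_2,\gamma,U)$-robust} if the following conditions hold.
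\begin{enumerate}[label=$(\mathrm{R}\arabic*)$]
\item Every $x\notin U$ has $d_H(x)\geq\eps_1n$.
\item If $x\in U$ and $1\leq\dist(x,y)\leq s+5\ell$, then $d_H(y)\geq\gamma n$.
\item No ball of radius $\gamma n$ contains two vertices of $U$.
\item For every $x\in U$ and any two edges of $\cQ^n$ at $x$, the union of $H$ and these edges contains the path systems described below.
\item $U$ has no vertex within distance $s+\ell$ of $0^n$, $1^n$, $1^{\lceil n/2\rceil}0^{\lfloor n/2\rfloor}$ or $0^{\lceil n/2\rceil}1^{\lfloor n/2\rfloor}$.
\end{enumerate}

To describe (R4), we name a vertex by listing the directions in which it differs from $x$, so that $x$ itself is $\varnothing$.
Let $a,b$ be the directions of the two edges.
In each tuple below, the directions are distinct, exceed $s$, and differ from those already chosen.
\begin{itemize}
\item If $a,b>s$, there are $\gamma n$ disjoint pairs $(c,d)$, and for each of them $\gamma n$ disjoint tuples $(d_1,\dots,d_4)$, for which the following paths are present:
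\begin{gather*}
(ad_1,a,\varnothing,b,bd_2),\quad(obd_2,ob,obc),\quad(bc,c,cd_3),\\
(ocd_3,oc,o,od,odd_4),\quad(dd_4,d,ad),\quad(oad,oa,oad_1).
\end{gather*}
Here $o\leq s$ is a direction determined by $x$, whose value will not matter.
\item If $a,b\leq s$, there are $\gamma n$ disjoint pairs $(d_1,d_2)$ for which the paths $(ad_1,a,\varnothing,b,bd_2)$ and $(abd_2,ab,abd_1)$ are present.
\item If $a\leq s<b$, there are $\gamma n$ directions $d_1$, and for each of them $\gamma n$ disjoint pairs $(d_2,d_3)$, for which the paths $(ad_1d_2,ad_1,a,\varnothing,b,bd_3)$, $(abd_3,ab,abd_1)$ and $(bd_1,d_1,d_1d_2)$ are present.
\end{itemize}

We will verify (R4) through a simpler condition.
Say that a direction $j\notin D$ \emph{extends $(x,D)$} if $H$ contains every edge of $C(x,D\cup\{j\})$ which neither meets $x$ nor lies in $C(x,D)$.
For $|D|\leq5$, this involves at most $2^5+5\cdot2^4=112$ edges, and different directions $j$ involve disjoint sets of edges.

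\begin{lemma}\label{lem:extend}
Let $\gamma n\geq s+4$.
Suppose that, for every $x\in U$ and every set $D$ of at most five directions, at least $5\gamma n$ directions extend $(x,D)$.
Then $(\mathrm{R}4)$ holds.
\end{lemma}

\begin{proof}
At least $4\lceil\gamma n\rceil$ of the directions which extend $(x,D)$ exceed $s$.
In the first case, choose $c,d$ among the directions which extend $(x,\{a,b,o\})$, and $d_1,\dots,d_4$ among those which extend $(x,\{a,b,o,c,d\})$.
In the second case, let $d_1,d_2$ extend $(x,\{a,b\})$.
In the third, let $d_1$ extend $(x,\{a,b\})$ and let $d_2,d_3$ extend $(x,\{a,b,d_1\})$.
Each edge of the listed paths which avoids $x$ then belongs to $H$.
\end{proof}

\subsection{Packings in perturbed robust subgraphs}

A graph $F\subseteq\cQ^n$ is \emph{$(U,j,s)$-good} if, for every $x\in U$ and every direction $i>s$, at most $n/j$ edges of $F$ in direction $i$ contain a $\cQ^n$-neighbour of $x$.
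The following result is the one substantial external input to our proofs.

\begin{theorem}[{Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite[Theorem~9.6]{CEGKO}}]\label{thm:ext}
Let $1/\ell\ll\eps_1\ll\eps_2\ll\gamma\leq1$ and $1/\ell\ll\eta,1/c\leq1$, with $\ell\in\mathbb N$, and let $s:=10\ell$.
There is $\Phi\in\mathbb N$ with the following property.
If $H$ is $(s,\ell,\eps_1,\eps_2,\gamma,U)$-robust and $G\sim\cQ^n_\eta$, then a.a.s.\ some $(U,\ell^2,s)$-good $G'\subseteq G$ of maximum degree at most $\Phi$ satisfies the following.

Let $J\subseteq\cQ^n$ have degree at least $2$ at each vertex of $U$, and let $F$ be $(U,\ell,s)$-good with maximum degree at most $c\Phi$.
Then $((H\cup G)\setminus F)\cup J\cup G'$ has a $(U,\ell^2,s)$-good Hamilton cycle all of whose edges meeting $U$ lie in $J$.
\end{theorem}

The theorem applies to every sequence of pairs $(H,U)$, so the error probability tends to $0$ uniformly over such pairs.
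We use it in the following form, whose deduction follows~\cite[Section~9.4]{CEGKO}.

\begin{corollary}\label{cor:ext}
Let $k\geq2$, let $1/\ell\ll\eps_1\ll\eps_2\ll\gamma\leq1$ and $1/\ell\ll\eta,1/k\leq1$, and let $s:=10\ell$.
Let $H$ be $(s,\ell,\eps_1,\eps_2,\gamma,U)$-robust and let $G\sim\cQ^n_\eta$.
Then a.a.s., for every spanning $J\subseteq\cQ^n$ of minimum degree at least $k$, the graph $H\cup G\cup J$ has a $k$-packing all of whose edges meeting $U$ lie in $J$.
\end{corollary}

\begin{proof}
Let $r:=\lceil k/2\rceil$ and split $G$ randomly into edge-disjoint graphs $G_1,\dots,G_r$, each distributed as $\cQ^n_{\eta/r}$.
Theorem~\ref{thm:ext} with $c=3r$ a.a.s.\ provides a graph $G_i'\subseteq G_i$ for each $i$.
Given $J$, reserve $k$ of its edges at each $x\in U$.
By (R3), no edge is reserved at both ends.

We construct cycles $C_1,\dots,C_r$ in turn.
Let $J_i$ consist of two unused reserved edges at each $x\in U$, and let $F_i:=G_1'\cup\dots\cup G_r'\cup C_1\cup\dots\cup C_{i-1}$.
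This is a union of at most $2r\leq\ell$ graphs which are $(U,\ell^2,s)$-good, so it is $(U,\ell,s)$-good.
Its maximum degree is at most $3r\Phi$.
Let $C_i\subseteq((H\cup G_i)\setminus F_i)\cup J_i\cup G_i'$ be the cycle given by Theorem~\ref{thm:ext}.
If $k$ is odd, we keep only one of the two perfect matchings in $C_1$, and regard the reserved edges of the other as unused.
In this way the reserved edges suffice.

The graphs we keep share no edge meeting $U$.
Suppose that an edge $e$ avoiding $U$ lies in $C_i$ and $C_j$, where $i<j$.
Then $e\in F_j$, so $e\in G_j'$.
Hence $e\in F_i$, so $e\in G_i'$.
This is impossible, as $G_i$ and $G_j$ are edge-disjoint.
\end{proof}

\section{Conditioning on the local times}\label{sec:perc}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Let $w$ and $z$ be the positions of the walk at times $0$ and $T$, and let $S$ be the set of visited vertices.
The last jumps out of the vertices of $S\setminus\{z\}$ form a spanning tree $A$ of $S$, oriented towards $z$.
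For adjacent $x,y\in S$, let $b_{xy}$ count the jumps from $x$ to $y$ other than these last jumps, and let $b_x:=\sum_yb_{xy}$.
Then each $x\in S$ is visited exactly $b_x+1$ times.
Moreover, $b$ is \emph{balanced}: in the directed multigraph formed by $b$ and $A$ together, the outdegree minus the indegree of each $x$ equals $\mathbf 1_{x=w}-\mathbf 1_{x=z}$.

Fix $S,z,A$ and a balanced array $b$ of non-negative integers.
We claim that the number of vertex sequences with these data is
\begin{equation}\label{eq:best}
\prod_{x\in S}\frac{b_x!}{\prod_yb_{xy}!}.
\end{equation}
This is the bijection behind the BEST theorem~\cite{BEST}.
A vertex sequence determines, at each $x$, an ordering of the $b_x$ exits counted by $b$.
Conversely, given such orderings, append the exit in $A$ to the list of each $x\neq z$, and follow the lists from $w$ for as long as possible.
By balance, we stop at $z$, and every vertex then has as many unused entries as unused exits.
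If some $x\neq z$ had an unused exit, then its exit in $A$ would be unused, so its parent would have an unused exit too.
Repeating this gives an unused exit at $z$, a contradiction.
So all exits are used, which proves the claim.

For a given vertex sequence, the jump times have density $\exp(-\sum_xd(x)L_x)$, where $d(x)$ is the degree in the host graph.
Integrating over the ways of dividing each $L_x$ among $b_x+1$ visits contributes the factor $\prod_{x\in S}L_x^{b_x}/b_x!$.
Multiplying by \eqref{eq:best}, we see that $(S,z,A,b,L)$ has density
\begin{equation}\label{eq:density}
\exp\Big(-\sum_{x\in S}d(x)L_x\Big)\prod_{(x,y)}\frac{L_x^{b_{xy}}}{b_{xy}!}
\end{equation}
on balanced data.
The product is over ordered pairs of adjacent vertices of $S$.
The density is with respect to counting measure for $(S,z,A,b)$ and Lebesgue measure on any $|S|-1$ of the local times, whose total is $T$.

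Let $f_{xy}:=b_{xy}-b_{yx}$, and let $\cF$ be generated by $(S,z,A,f,L)$.
Given $(S,z,A)$, balance depends only on $f$, so it places no restriction on the numbers $m_{xy}:=\min\{b_{xy},b_{yx}\}$.
By \eqref{eq:density}, these numbers, one for each edge inside $S$, are conditionally independent given $\cF$.
Furthermore, $\PP[m_{xy}=j\mid\cF]$ is proportional to
\[
\frac{(L_xL_y)^j}{j!\,(j+|f_{xy}|)!}\qquad(j\geq0).
\]

An edge $xy$ inside $S$ lies in $\Gamma$ precisely when it lies in $A$, or $f_{xy}\neq0$, or $m_{xy}\geq1$.
These events are conditionally independent for different edges.
If $f_{xy}=0$, comparing the terms $j=0$ and $j=1$ gives $\PP[m_{xy}=0\mid\cF]\leq1/(1+L_xL_y)$.
Finally, an edge which is not inside $S$ is absent from $\Gamma$ and has $L_xL_y=0$.
\end{proof}

\section{Packings in completed traces}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\beta_0:=10^{-3}$, and fix $\delta_0\in(0,1)$ such that Lemma~\ref{lem:stacks} holds for $\beta_0$ and $\delta_0$.
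Choose constants
\[
1/\ell\ll\eta\ll\delta\ll\beta,\eps\ll\eps_2\ll\gamma\ll\delta_0,1/k,
\]
and let $\eps_1:=\delta/2$ and $s:=10\ell$.
Let $\Gamma$ be the trace of the walk at time $T:=\lambda N$, where $\lambda:=(1-2\eps)\log2$.
The number of jumps up to time $T$ is Poisson with mean $(1-2\eps)N\log N$.
So a.a.s.\ $\Gamma\subseteq\Gamma_m$, and it suffices to prove the statement for $\Gamma$.

\medskip
\textbf{Step 1: Splitting off a binomial random graph.}
Take $\cF$ from Lemma~\ref{lem:perc} and write $\pi_e:=\PP[e\in\Gamma\mid\cF]$.
Let $E^*$ be the set of edges both of whose ends have local time at least $\delta$.
Then $\pi_e\geq\delta^2/2>\eta$ for all $e\in E^*$.

Conditionally on $\cF$, take two independent random graphs $G$ and $H$ as follows.
Let $G\sim\cQ^n_\eta$.
Let $H$ contain each edge $e$ independently, with probability $(\pi_e-\eta)/(1-\eta)$ if $e\in E^*$ and with probability $\pi_e$ otherwise.
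Then $H\cup(G\cap E^*)$ has the same conditional law as $\Gamma$.
We may therefore define $(H,G)$ on the same space as the walk, by sampling it from its conditional law given $\cF$ and given that
\begin{equation}\label{eq:split}
H\cup(G\cap E^*)=\Gamma.
\end{equation}
Define
\[
U:=\{x:L_x<\delta\text{ or }d_H(x)<\eps_1n\}.
\]
As $U$ is determined by $\cF$ and $H$, the graph $G$ is independent of the pair $(H,U)$.
Condition (R1) holds by definition.

\medskip
\textbf{Step 2: The set $U$ is small and scattered.}
Given the walk, the edges of $\Gamma$ are missing from $H$ independently.
An edge $e\in E^*$ is missing with probability at most $\eta/\pi_e\leq2\eta/\delta^2$, and no other edge is missing.
Hence, the probability that at least $\delta n/2$ edges of $\Gamma$ at a given vertex are missing is at most $2^n(2\eta/\delta^2)^{\delta n/2}\leq4^{-n}$.
Together with Lemma~\ref{lem:stacks}, this shows that
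\begin{equation}\label{eq:UV}
\PP[x\in U,\ V_x>\beta n]\leq3\cdot4^{-n}.
\end{equation}
Since $\beta,\eps\ll\eps_2$, Lemma~\ref{lem:visits} with $S=\{x\}$ and $\alpha=\beta$ now gives
\begin{equation}\label{eq:U}
\PP[x\in U]\leq2^{-(1-\eps_2/2)n}.
\end{equation}
Thus a.a.s.\ $|U|\leq2^{\eps_2n}$, by Markov's inequality.
Condition (R5) concerns only polynomially many vertices, so it also holds a.a.s.

Next, let $x\neq y$.
As $\lambda\geq0.99\log2$, Lemma~\ref{lem:visits} with $\alpha=2\beta_0$ gives $\PP[V_x,V_y\leq\beta_0n]\leq2^{-1.9n}$.
Using \eqref{eq:UV} for $x$ and $y$, and Lemma~\ref{lem:stacks} for $y$, we obtain
\[
\PP\big[x\in U\text{ and }(y\in U\text{ or }L_y<\delta_0)\big]\leq2^{-1.9n}+8\cdot4^{-n}\leq2^{-1.8n}.
\]
There are at most $2^{1.1n}$ ordered pairs at distance at most $2\gamma n$, so a.a.s.\ this event occurs for none of them.
In particular, (R3) holds a.a.s.

Call $x$ \emph{sheltered} if $L_y\geq\delta_0$ whenever $1\leq\dist(x,y)\leq s+5\ell+1$.
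We have also shown that a.a.s.\ every vertex of $U$ is sheltered.

\medskip
\textbf{Step 3: The graph $H$ near $U$.}
For a vertex $x$, let $\cB_x$ be the event that one of the following occurs.
\begin{itemize}
\item Some $y$ with $1\leq\dist(x,y)\leq s+5\ell$ has degree less than $\gamma n$ in $H-x$.
\item For some set $D$ of at most five directions, fewer than $5\gamma n$ directions extend $(x,D)$.
\end{itemize}

Condition on $\cF$, which determines whether $x$ is sheltered, and suppose that it is.
The edges on which $\cB_x$ depends all avoid $x$.
They lie in $H$ independently, each with probability at least $\delta_0^2/2-\eta\geq\rho$, where $\rho:=\delta_0^2/4$.
So each of the counts above is a sum of at least $n-5$ independent Bernoulli variables of mean at least $\rho^{112}$.
Since $\gamma\ll\delta_0$, \eqref{eq:chernoff} and a union bound give
\[
\PP[\cB_x\mid\cF]\leq n^{s+5\ell+1}e^{-\gamma n}.
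\]

Given $\cF$, the event $x\in U$ depends only on the edges of $H$ at $x$, so it is conditionally independent of $\cB_x$.
By \eqref{eq:U} and since $\eps_2\ll\gamma$,
\[
\PP[x\in U,\ x\text{ is sheltered},\ \cB_x]\leq2^{-(1-\eps_2/2)n}\,n^{s+5\ell+1}e^{-\gamma n}=o(2^{-n}).
\]
Hence a.a.s.\ $\cB_x$ fails for every $x\in U$.
This gives (R2) and, by Lemma~\ref{lem:extend}, also (R4).

\medskip
\textbf{Step 4: Finding the packing.}
We have shown that $H$ is a.a.s.\ $(s,\ell,\eps_1,\eps_2,\gamma,U)$-robust.
Condition on such a pair $(H,U)$.
We still have $G\sim\cQ^n_\eta$, so Corollary~\ref{cor:ext} applies.
Thus a.a.s., for every spanning $J$ of minimum degree at least $k$, there is a $k$-packing in $H\cup G\cup J$ whose edges meeting $U$ lie in $J$.
Every edge which avoids $U$ belongs to $E^*$.
By \eqref{eq:split}, the packing therefore lies in $\Gamma\cup J$.
\end{proof}

\section{Hitting time results}\label{sec:hit}

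\subsection{The last vertices of low degree}

Let $p$ and $q$ be as in Lemma~\ref{lem:block}.
Let $\omega:=\log n$, and let $M$ be the largest integer with $N(1-p)^M\geq\omega$.
Then
\begin{equation}\label{eq:M}
N(1-p)^M=(1+o(1))\omega,\qquad Mp=(\log2+o(1))n,\qquad M(h+n)=(\log2+o(1))N.
\end{equation}
A vertex is \emph{missed} if none of the first $M$ blocks visits it.
It is \emph{pendant} if exactly one of these blocks visits it, and this block uses at most one edge at it.
Let $W_0$ and $W_1$ be the sets of missed and pendant vertices, respectively, and let $W:=W_0\cup W_1$.

\begin{lemma}\label{lem:late}
The following hold a.a.s.
\begin{enumerate}[label=$(\mathrm{W}\arabic*)$]
\item $|W_0|=(1+o(1))\omega$ and $|W_1|=(\log2+o(1))\omega$.
\item Any two vertices of $W$ are at distance at least $4$.
\item The first $M$ blocks together use at least two edges at every vertex outside $W$.
\item None of the first $2M$ gaps visits $W$.
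\end{enumerate}
\end{lemma}

\begin{proof}
For (W1)--(W3), Lemma~\ref{lem:indep} allows us to take the blocks to be independent and stationary.
For $x\neq y$, let $p_{xy}$ be the probability that a block visits $\{x,y\}$.
Lemma~\ref{lem:block}(ii) gives $p_{xy}=(2-o(1))p$.
If $x,y\in W$, then at most two blocks visit $\{x,y\}$, so
\begin{equation}\label{eq:pair}
\PP[x,y\in W]\leq3M^2(1-p_{xy})^{M-2}=2^{-(2-o(1))n}.
\end{equation}
There are $O(n^3N)$ pairs at distance at most $3$.
The sum of \eqref{eq:pair} over these pairs is $o(1)$, which proves (W2).

By \eqref{eq:M} and Lemma~\ref{lem:block}(iv),
\[
\EE|W_0|=(1+o(1))\omega\qquad\text{and}\qquad\EE|W_1|=NMq(1-p)^{M-1}=(\log2+o(1))\omega.
\]
Now let $\dist(x,y)\geq4$.
Then $1-p_{xy}=(1-p)^2+O(pn^{-4})$.
As $Mpn^{-4}=o(1)$, it follows that $\PP[x,y\in W_0]=(1+o(1))(1-p)^{2M}$.
Distinguishing whether $x$ and $y$ are visited by different blocks or by the same block, we also have
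\[
\PP[x,y\in W_1]\leq\big(M^2q^2+O(Mpn^{-4})\big)(1-p_{xy})^{M-2}=(1+o(1))\PP[x\in W_1]^2.
\]
The remaining pairs of distinct vertices contribute $o(1)$ in total.
So both $|W_0|$ and $|W_1|$ have variance $o(\omega^2)$, and Chebyshev's inequality gives (W1).

For an edge $e$ at $x$, let $q'$ be the probability that a block visits $x$ and uses no edge at $x$ other than $e$.
A block which visits $x$ but uses no edge there must start at $x$.
So, by symmetry, $q'\leq q/n+1/N$, and hence $Mq'=O(1/n)$.
If (W3) fails at $x$, then at least two blocks visit $x$, and all those which do are of this kind for the same edge $e$.
The expected number of such vertices $x$ is at most
\[
Nn\sum_{j\geq2}(Mq')^j(1-p)^{M-j}=O(\omega/n),
\]
which proves (W3).

For (W4), fix $i\leq2M$.
Apply Lemma~\ref{lem:indep} to the $i$-th gap and those of the first $M$ blocks which are not adjacent to it.
There are at least $M-2$ such blocks, and a vertex of $W$ is visited by at most one of them.
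For a given vertex, this has probability at most $(1+Mp)(1-p)^{M-3}=O(n\omega/N)$.
The gap visits at most $n^2+1$ vertices in expectation, so it meets $W$ with probability $O(n^3\omega/N)$.
Summing over $i$ proves (W4).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hit} and~\ref{thm:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take $\eps$ and $m$ from Theorem~\ref{thm:complete}.
By (W1) and (W4), a.a.s.\ some vertex is still unvisited at time $M(h+n)$.
By \eqref{eq:M}, the walk has a.a.s.\ made $(1+o(1))N\log N$ steps by then.
Thus a.a.s.\ $\tau_k\geq\tcov>m$.
Now apply Theorem~\ref{thm:complete} with $J:=\Gamma_{\tau_k}$, which contains $\Gamma_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Theorem~\ref{thm:hit}, we may replace $\tham$ by $\tau_2$.
We first find the times at which the vertices of $W$ are reached.
By Lemma~\ref{lem:indep}, for this purpose we may take the first $2M$ blocks to be independent and stationary.
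Condition on the first $M$ blocks, and assume that they satisfy (W1)--(W3).

Each further block visits each $x\in W$ with probability $p$.
By (W2) and Lemma~\ref{lem:block}(ii), it visits two or more vertices of $W$ with probability $O(\omega^2pn^{-4})$.
Both statements also hold for a random subset of $W$ containing each vertex independently with probability $p$.
So the two random sets are at total variation distance $O(\omega^2pn^{-4})$, and over $M$ blocks these errors sum to $o(1)$.

Let $\theta:=-\log(1-p)$.
It follows that we can couple the blocks with independent exponential variables $(\xi_x)_{x\in W}$ of mean $1$ so that the following holds a.a.s.
For each $x\in W$, the first block after the $M$-th to visit $x$ has index $M+\lceil\xi_x/\theta\rceil$.
These indices are a.a.s.\ distinct, since $\omega^2p\to0$, and at most $2M$, since $\omega(1-p)^M\to0$.
Moreover, by Lemma~\ref{lem:block}(iii), with probability $1-O(\omega/n)$ each of these blocks is regular at the corresponding vertex.

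Together with (W3) and (W4), this shows that a.a.s.\ the walk behaves as follows.
After the $M$-th block, the unvisited vertices are those of $W_0$, and the vertices of degree at most $1$ in the trace are those of $W$.
The walk then reaches the vertices of $W$ in increasing order of $\xi_x$, and each has degree at least $2$ once the walk has left it.

Let $X_i:=\max_{x\in W_i}\xi_x$ for $i\in\{0,1\}$.
If $X_0>X_1$, then the last vertex of $W$ to be reached is missed, and $\tau_2=\tcov+1$.
If $X_1>X_0$, then it is pendant, and $\tau_2\geq\tcov+4$ by (W2).
In this case, $\tau_2$ is the step at which the walk enters or leaves this vertex.

By Chebyshev's inequality, a.a.s.\ for all $i\leq2M$ the $i$-th gap and block together contain $(1+o(1))n(h+n)=(1+o(1))\theta N$ steps.
So, in both cases, a.a.s.
\[
\frac{\tau_2-\tcov}{N}=(1+o(1))\max\{X_1-X_0,0\}+O(\theta).
\]

Finally, by (W1), the pair $(X_0-\log\omega,\,X_1-\log\omega)$ converges in distribution to a pair of independent variables with distribution functions $\exp(-e^{-u})$ and $\exp(-e^{-u}\log2)$.
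Hence, for every fixed real $t$,
\[
\PP[X_1-X_0\leq t]\to\int_{-\infty}^{\infty}e^{-u}\exp\big(-e^{-u}(1+e^{-t}\log2)\big)\,du=\frac{e^t}{e^t+\log2}.
\]
The case $t=0$ gives the first assertion.
As the limit is continuous in $t$, the case $t>0$ gives the second.
\end{proof}

\end{document}
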